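# Symmetry breaking and exact rate functions for the KPZ equation at short time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the one-point weak-noise (short-time) large deviation problem for the KPZ equation with stationary, flat and narrow wedge initial data, by classifying all critical points of the action at every height. For stationary data we prove the dynamical phase transition predicted by Janas, Kamenev and Meerson. Above an explicit height $H_c\approx1.85316$ there are exactly two optimal histories, which are mirror images, and the second derivative of the rate function jumps at $H_c$. We also obtain the exact order parameter and the asymmetric limit shape in the deep upper tail. For flat and narrow wedge data we prove that the optimal history is always unique and establish the predicted rate functions.

## 1. Introduction

### 1.1 The problem

Let $Z_\varepsilon$ be the mild solution of
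$$\partial_tZ=\tfrac12\partial_x^2Z+\sqrt\varepsilon\,Z\dot W\qquad\text{on }[0,2]\times\mathbb R,$$
where $\dot W$ is space-time white noise. Then $h_\varepsilon=\log Z_\varepsilon$ solves the KPZ equation. By scaling, $\varepsilon\to0$ is the short-time limit. We consider the three classical initial conditions:

- **(st)** stationary: $Z(0,\cdot)=e^{\sqrt\varepsilon B}$, with $B$ an independent two-sided Brownian motion, $B(0)=0$;
- **(fl)** flat: $Z(0,\cdot)=1$;
- **(nw)** narrow wedge: $Z(0,\cdot)=\delta_0$.

The large deviations are governed by a variational problem. In case (st), let $X=(\rho,f)$ range over the Hilbert space defined by $\rho\in L^2([0,2]\times\mathbb R)$, $f'\in L^2(\mathbb R)$ and $f(0)=0$. In the other two cases let $X=\rho$ and omit $f$. The *action* is
$$S(X)=\tfrac12\|X\|^2=\tfrac12\|\rho\|_2^2+\tfrac12\|f'\|_2^2 .$$
Let $q[X]$ solve $q_t=\frac12q_{xx}+\rho q$ with initial datum $e^f$, $1$ or $\delta_0$ respectively. Put
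$$h[X]=\log q[X],\qquad \mathsf H(X)=h[X](2,0),\qquad \Phi(H)=\inf\{S(X):\mathsf H(X)=H\}.$$
The typical height is $H_0=\mathsf H(0)$. A *critical point of height $H$* is an $X$ with $\mathsf H(X)=H$ and $X=\Lambda\nabla\mathsf H(X)$ for some $\Lambda\in\mathbb R$.

### 1.2 Previous results

**Physics.** Le Doussal, Majumdar, Rosso and Schehr [LMRS] predicted $\Phi_{\rm nw}$. Janas, Kamenev and Meerson [JKM] found numerically that, for stationary data, the optimal history loses its reflection symmetry above a critical height. Smith, Kamenev and Meerson [SKM] developed a Landau theory of this transition. Krajenbrink and Le Doussal [KL1] obtained a formula for $\Phi_{\rm st}$. In the upper tail it rests on analytic continuation and on a choice of branch that was checked against numerics. Smith and Meerson [SM] deduced a formula for $\Phi_{\rm fl}$. In [KL2, KL3] the corresponding solutions of the Euler–Lagrange equations were constructed by inverse scattering at a physics level of rigor, and [KL3] conjectured an exact formula for the order parameter.

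**Mathematics.** Lin and Tsai [LT1] proved the Freidlin–Wentzell large deviation principle (LDP) for deterministic initial data. Gaudreau Lamarre, Lin and Tsai [GLT] proved $\Phi_{\rm nw}(H)\sim\frac43H^{3/2}$ and found the limit shape as $H\to\infty$. Their limit shape argument uses symmetric rearrangement, and they note that the stationary transition requires new ideas.

Tsai [T] made the scattering approach rigorous for rapidly decaying initial data. He proved the formula for $\Phi_{\rm nw}$, and uniqueness of the minimizer, when $e^H<9.4296\ldots$. For larger $H$ his result assumes that the scattering coefficients have no zeros of a certain kind, and he asks for this assumption to be removed. The works [LT2, DDV] treat upper tails in other scaling regimes.

To my knowledge, neither the phase transition nor the formulas for $\Phi_{\rm st}$ and $\Phi_{\rm fl}$ had been proved.

### 1.3 Results

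For $z>0$ and $j=0,2$, put
$$m_j(z)=\int_{\mathbb R}k^j\log\Big(1+\frac{ze^{-k^2}}{k^2}\Big)\frac{dk}{2\pi}.$$
For $0<z\le 1/e$, let $\kappa_0\le1\le\kappa_1$ be the positive roots of $\kappa^2e^{-\kappa^2}=z$. Define five *branches*:

| branch | range of $z$ | $(\kappa_-,\kappa_+)$ |
|---|---|---|
| $(-)$ | $(0,\infty)$ | $(0,0)$ |
| $(00)$ | $(0,1/e]$ | $(\kappa_0,\kappa_0)$ |
| $(11)$ | $(0,1/e)$ | $(\kappa_1,\kappa_1)$ |
| $(01)$ | $(0,1/e)$ | $(\kappa_0,\kappa_1)$ |
| $(10)$ | $(0,1/e)$ | $(\kappa_1,\kappa_0)$ |

On each branch set
$$\Lambda=\kappa_-+\kappa_+-m_0(z),\qquad H=\log\frac{\Lambda^2}{z},\qquad S=\tfrac23(\kappa_-^3+\kappa_+^3)+2m_2(z).\tag{1.1}$$
The critical constants are
$$\Lambda_c=2-m_0(1/e),\qquad H_c=1+2\log\Lambda_c,\qquad c_*=\frac{3\Lambda_c}{7-6\nu},\qquad \nu=\int_{\mathbb R}\frac{k^2}{1+k^2e^{k^2+1}}\frac{dk}{2\pi}.$$
Numerically, $\Lambda_c\approx1.532$, $H_c\approx1.85316$ and $c_*\approx0.68$. The proofs do not use these values.

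By Lemma 6.1, the branches $(-)$, $(00)$, $(11)$ and the point $(H,S)=(0,0)$ form the graph of a function $S=\Phi_{\rm sym}(H)$ on $\mathbb R$. The branches $(01)$ and $(10)$ both trace the graph of a function $\Phi_{\rm asym}$ on $(H_c,\infty)$.

**Theorem 1 (phase transition).** Consider stationary data.

**(a)** For $H\le H_c$ there is exactly one critical point of height $H$. It is even in $x$ and has action $\Phi_{\rm sym}(H)$. For $H>H_c$ there are exactly three: an even one with action $\Phi_{\rm sym}(H)$, and a mirror pair $X_H^\pm$ with action $\Phi_{\rm asym}(H)<\Phi_{\rm sym}(H)$. Hence
$$\Phi_{\rm st}=\Phi_{\rm sym}\ \text{ on }(-\infty,H_c],\qquad \Phi_{\rm st}=\Phi_{\rm asym}\ \text{ on }(H_c,\infty).$$

**(b)** $\Phi_{\rm st}$ is $C^1$ on $\mathbb R$ and real-analytic off $H_c$, and
$$\Phi_{\rm st}''(H_c-)=\tfrac12\Lambda_c>\tfrac12\Lambda_c(1-c_*)=\Phi_{\rm st}''(H_c+).$$

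**(c)** For $H>H_c$ and every $t$, we have $h[X_H^\pm](t,+\infty)-h[X_H^\pm](t,-\infty)=\pm\Delta(H)$, where on branch $(01)$
$$\Delta(H)=\kappa_1^2-\kappa_0^2=2\log(\kappa_1/\kappa_0).$$
As $H\downarrow H_c$, $\Delta(H)\sim\sqrt{8c_*(H-H_c)}$.

**(d)** Let $\Phi_{\rm st}(H;\xi)=\inf\{S(X):h[X](2,\xi)=H\}$, and set $\Delta(H)=0$ for $H\le H_c$. For every $H>0$,
$$\Phi_{\rm st}(H;\xi)=\Phi_{\rm st}(H)-\tfrac12\Delta(H)|\xi|+o(\xi)\qquad(\xi\to0).$$

Part (c) proves the conjecture of [KL3]. Part (d) gives the line of first-order transitions predicted in [SKM].

**Theorem 2 (flat and narrow wedge data).** In cases (fl) and (nw) there is exactly one critical point of each height. For all $H\in\mathbb R$,
$$\Phi_{\rm fl}(H)=2^{-3/2}\,\Phi_{\rm sym}(2H).$$
The function $\Phi_{\rm nw}$ is given on all of $\mathbb R$ by
$$e^H=\frac1\gamma\Big(\frac{{\rm Li}_{3/2}(\gamma)}{\sqrt{4\pi}}+2\kappa_*\Big),\qquad \Phi_{\rm nw}(H)=\gamma e^H-\frac{{\rm Li}_{5/2}(\gamma)}{\sqrt{4\pi}}+\frac43\kappa_*^3.\tag{1.2}$$
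Here either $\gamma\le1$ and $\kappa_*=0$ (with $\gamma=0$ read as a limit), or $0<\gamma<1$ and $\kappa_*=\sqrt{\log(1/\gamma)}$.

Write $X_H$ for the minimizer whenever it is unique.

**Theorem 3 (the conditioned interface).** In all three cases, $h_\varepsilon(2,0)$ satisfies an LDP with speed $1/\varepsilon$ and good rate function $\Phi$. Condition on $h_\varepsilon(2,0)\ge H$ if $H>H_0$, and on $h_\varepsilon(2,0)\le H$ if $H<H_0$. In case (st) with $H>H_c$, the conditional law of $h_\varepsilon$ on $C((0,2]\times\mathbb R)$ converges as $\varepsilon\to0$ to
$$\tfrac12\delta_{h[X_H^+]}+\tfrac12\delta_{h[X_H^-]}.$$
In every other case it converges to $\delta_{h[X_H]}$.

**Theorem 4 (deep upper tail).** As $H\to\infty$, $\Phi_{\rm st}(H)\sim\frac23H^{3/2}$, and the optimal histories become travelling ramps:
$$\sup_{t\in[0,2],\,x\in\mathbb R}\Big|H^{-1}h[X_H^\pm](t,\sqrt H\,x)-\min\big\{(\tfrac t2\pm x)_+,\,1\big\}\Big|=O(H^{-1/2}).$$

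### 1.4 Method

Integrability gives a Wiener–Hopf equation for the half-line Laplace transforms of the final profile $q(2,\cdot)$. The Lax pair, and the idea of evaluating the scattering matrix at both ends of the time interval, come from [KL2, KL3, T]. The equation has infinitely many solutions, indexed by sets of complex zeros. This is the obstruction met in [T].

We remove it by positivity. In the upper tail, each Wiener–Hopf factor is one minus the Laplace transform of a positive function, so its rightmost zero is real. But every non-real candidate zero lies to the right of all the real ones, so none can occur. The first fact is familiar from renewal theory [F], and there are related results on Zakharov–Shabat eigenvalues in [KS].

A unique continuation argument then replaces inverse scattering. The asymmetric solutions are obtained by a connectedness argument, without being constructed.

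## 2. Critical points

Let $g_t$ be the heat kernel. Unlabelled norms of functions are $L^2$ norms. *Rapid* decay means decay faster than every exponential.

The fundamental solution of $\partial_t-\frac12\partial_x^2-\rho$ is
$$G(s,y;t,x)=g_{t-s}(x-y)\,\mathbb E\,e^{\int_s^t\rho(r,b_r)dr}=g_{t-s}(x-y)\sum_{n\ge0}\langle\rho^{\otimes n},\pi_n\rangle .$$
Here $b$ is the Brownian bridge from $(s,y)$ to $(t,x)$, and $\pi_n$ is its $n$-point density on ordered times. Direct integration gives
$$\|\pi_n\|^2=\frac{\sqrt\pi\,2^{-n}(t-s)^{n/2}}{\Gamma(\frac{n+1}2)}.$$
So the $n$th term is at most $(\|\rho\|(t-s)^{1/4})^n/\sqrt{n!}$ in absolute value. Using Jensen's inequality for the lower bound, we obtain, uniformly on bounded sets of $\rho$,
$$C^{-1}\le G/g\le C,\qquad |G/g-1|\le C(t-s)^{1/4}.\tag{2.1}$$
The kernels $\pi_n$ depend continuously in $L^2$ on the endpoints, and $|f(y)|\le\|f'\|\,|y|^{1/2}$. This gives the following facts.

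- **(F1)** $\mathsf H$ is real-analytic, by the series, and convex, by Hölder's inequality.
- **(F2)** If $X_j\to X$ weakly, then $q[X_j]\to q[X]$ locally uniformly on $(0,2]\times\mathbb R$. Indeed $\rho_j^{\otimes n}\to\rho^{\otimes n}$ weakly, $f_j\to f$ pointwise, and dominated convergence applies.
- **(F3)** With the probability densities $\mu(t,x)=q(t,x)G(t,x;2,0)/q(2,0)$,
$$\delta\mathsf H=\iint\mu\,\delta\rho+\int\mu(0,y)\,\delta f(y)\,dy .$$
In particular $\nabla\mathsf H$ never vanishes.

**Lemma 2.1.** At each height a minimizer exists, every minimizer is critical, and an even critical point exists. The function $\Phi$ is continuous and is strictly monotone on each side of $H_0$.

*Proof.* For $\rho=c1_{|x|\le R}$ and $f=0$, we have $\mathsf H\to H_0+2c$ as $R\to\infty$. So $\mathsf H$ takes every real value on even $X$. Weak compactness and (F2) give minimizers and the lower semicontinuity of $\Phi$. By (F3), minimizers are critical and $\mathsf H$ is an open map, so $\Phi$ is also upper semicontinuous.

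The gradient at an even point is even, so a minimizer within the even subspace is critical. Finally, every height strictly between $H_0$ and $\mathsf H(X)$ is attained at some $cX$ with $0<c<1$. This gives strict monotonicity. ∎

The only critical point with $\Lambda=0$ is $X=0$. Fix a critical point of height $H$ with $\Lambda\ne0$, and put
$$q=q[X],\qquad\gamma=\Lambda e^{-H},\qquad p(t,x)=\gamma\,G(t,x;2,0).$$
By (F3), $\rho=pq=\Lambda\mu$. In case (st) we also have
$$f'(x)=\Lambda1_{x>0}-\int_{-\infty}^x\rho(0,y)\,dy,\tag{2.2}$$
where $\rho(0,\cdot)$ means $p(0,\cdot)e^f$. Thus
$$q_t=\tfrac12q_{xx}+pq^2,\qquad -p_t=\tfrac12p_{xx}+p^2q.\tag{2.3}$$

**Lemma 2.2.** With constants depending only on bounds for $\|X\|$ and $|\Lambda|$:

1. $|p|\le Cg_{2-t}$. In cases (st) and (fl), $C^{-1}\le q\le C$. In case (nw), $q\le Cg_t$.
2. There are constants $q_\pm$ such that $p$ and $q-q_\pm$ decay rapidly as $x\to\pm\infty$, uniformly in $t$. They equal $e^{f(\pm\infty)}>0$, $1$ and $0$ in cases (st), (fl) and (nw) respectively.
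3. $p$ and $q$ are smooth in $(0,2)\times\mathbb R$. Their derivatives decay rapidly, locally uniformly in $t\in(0,2)$.
4. $|q_x|\le C\log\frac4{2-t}$ for $t\in[1,2)$, and in cases (st) and (fl) for all $t\in(0,2)$. In those two cases, $q_x(t,\cdot)\to q_x(0,\cdot)$ as $t\downarrow0$, locally uniformly off $x=0$. In case (nw), $|p_x|\le C\log\frac4t$ for $t\in(0,1]$.

*Proof.* In case (st), $|\rho(0,y)|\le Ce^{C\sqrt{|y|}}g_2(y)$. By (2.2), $f'$ is then bounded and decays rapidly. So item 1 follows from (2.1), as does item 2 in case (nw). In the other cases use Duhamel's formula
$$q(t)=g_t*q(0)+\int_0^tg_{t-s}*(pq^2)(s)\,ds .$$
The integral is bounded by $C\int_0^tg_{t+2-2s}(x)\,ds$, which gives item 2.

The functions $p,q$ are continuous distributional solutions of (2.3), and both nonlinear terms contain a factor $p$. Repeated interior parabolic estimates for $p$ and $q-q_\pm$ give item 3.

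The $x$-derivative of the Duhamel integral is bounded by $C\int_0^t(t-s)^{-1/2}(2-s)^{-1/2}ds$. This gives item 4 in cases (st) and (fl). In case (nw), start Duhamel's formula at time $1/2$, and treat $p$ in the same way in reversed time. ∎

## 3. A closed equation for the final profile

Let $\mathbb H=\{\operatorname{Re}\kappa>0\}$. For $\kappa\in\mathbb H$ define
$$a_\pm(\kappa)=1-\gamma\int_0^\infty e^{-\kappa x}q(2,\pm x)\,dx
=1-\frac{\gamma q_\pm}\kappa-\gamma\int_0^\infty e^{-\kappa x}\big(q(2,\pm x)-q_\pm\big)dx.\tag{3.1}$$
The second expression extends $a_\pm$ holomorphically to $\mathbb C\setminus\{0\}$, and to $\mathbb C$ in case (nw).

**Proposition 3.1.** We have $a_-(\kappa)\,a_+(-\kappa)=1-K(\kappa)$, where
$$K_{\rm st}=\frac{\gamma\Lambda\,e^{\kappa^2}}{\kappa^2},\qquad K_{\rm fl}=\frac{\gamma^2e^{2\kappa^2}}{\kappa^2},\qquad K_{\rm nw}=\gamma e^{\kappa^2}.$$
In case (fl), moreover, $a_+=a_-$.

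*Proof.* **Step 1: a conserved matrix.** Fix $\kappa\ne0$. Put $\theta=\kappa x-\kappa^2t/2$ and
$$U=\begin{pmatrix}0&-e^{-\theta}p\\ e^\theta q&0\end{pmatrix},\qquad
V=\frac12\begin{pmatrix}-pq&e^{-\theta}(p_x+\kappa p)\\ e^\theta(q_x-\kappa q)&pq\end{pmatrix}.$$
Equations (2.3) give $U_t-V_x+[U,V]=0$. So the propagator $Y_t(x,y)$, defined by $\partial_xY=UY$ and $Y_t(y,y)=I$, satisfies $\partial_tY=V(t,x)Y-YV(t,y)$.

Write
$$\mathsf L(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad \mathsf T(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix}.$$
Let $U_\pm,V_\pm$ be the values of $U,V$ for $(p,q)\equiv(0,q_\pm)$. The matrices $R_\pm=\mathsf L(q_\pm e^\theta/\kappa)$ satisfy $\partial_xR_\pm=U_\pm R_\pm$ and $\partial_tR_\pm=V_\pm R_\pm$. Set
$$M_t(x,y)=R_+(t,x)^{-1}\,Y_t(x,y)\,R_-(t,y).$$
In $x$ and in $y$, this matrix solves linear equations with coefficients $R_\pm^{-1}(U-U_\pm)R_\pm$. These decay rapidly at $\pm\infty$ and are locally bounded in $L^1$, uniformly in $t$. Hence $M_t(x,y)$ converges as $x\to\infty$ and $y\to-\infty$, uniformly in $t\in(0,2)$. Also
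$$\partial_tM_t=\big[R_+^{-1}(V-V_+)R_+\big](x)\,M_t-M_t\,\big[R_-^{-1}(V-V_-)R_-\big](y)$$
tends to zero, locally uniformly in $t$. So the limit $M=M(\kappa)$ does not depend on $t$. Since $U$ is traceless, $\det M=1$.

**Step 2: the limit $t\uparrow2$.** By (2.1), $p(t,\cdot)$ is an approximate identity with limiting mass $\gamma$, while $q(t,\cdot)\to q(2,\cdot)$ locally uniformly. In the Picard series for $Y_t(\delta,-\delta)$ the factors $p$ and $q$ alternate, and the terms containing $q$ sum to $O(\delta)$. Outside $[-\delta,\delta]$, $p$ tends to zero. So for $y<0<x$,
$$Y_t(x,y)\to\mathsf L\Big(\int_0^xe^\theta q\Big)\,\mathsf T(-\gamma e^{\kappa^2})\,\mathsf L\Big(\int_y^0e^\theta q\Big),$$
with the integrals taken at $t=2$. Multiply by $R_+^{-1}$ and $R_-$, let $x,-y\to\infty$, and compare with (3.1). This gives
$$M_{11}=a_-(\kappa),\qquad M_{22}=a_+(-\kappa),\qquad M_{12}=-\gamma e^{\kappa^2}.$$
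Hence $a_-(\kappa)a_+(-\kappa)=1-\gamma e^{\kappa^2}M_{21}$.

**Step 3: the limit $t\downarrow0$.** It remains to compute $M_{21}$. By analytic continuation we may take $\kappa$ purely imaginary.

*Case (nw).* The argument of Step 2 gives $M=\mathsf T(c)\mathsf L(1)\mathsf T(c')$ for some $c,c'$. So $M_{21}=1$.

In the other two cases $U$ is continuous up to $t=0$, and we work at $t=0$.

*Case (st).* Let $\psi=(\psi_1,\psi_2)^\top$ solve $\psi'=U\psi$ with $R_-^{-1}\psi\to(1,0)^\top$ at $-\infty$. Then $R_+^{-1}\psi\to(M_{11},M_{21})^\top$ at $+\infty$. Put
$$w=\psi_2'-(\kappa+f')\psi_2=e^{\kappa x}q\,\psi_1-(\kappa+f')\psi_2 .$$
Then $w(-\infty)=0$ and $w(+\infty)=-\kappa M_{21}$. Since $\psi_2''=(\kappa+f')\psi_2'-\rho\psi_2$, equation (2.2) gives
$$w'=-(\rho+f'')\psi_2=-\Lambda\psi_2(0)\,\delta_0 .$$
So $w=0$ on $x<0$. There $\psi_2$ is a multiple of $e^{\kappa x+f}$, and its behavior at $-\infty$ forces $\psi_2=e^{\kappa x+f}/\kappa$. As $f(0)=0$, we get $\psi_2(0)=1/\kappa$, and hence $M_{21}=\Lambda/\kappa^2$.

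*Case (fl).* Here $q=1$ and $R_+=R_-$. With $D=\operatorname{diag}(1,\kappa)$, the matrix $N=DMD^{-1}$ is the propagator over $\mathbb R$ of
$$DR_+^{-1}(U-U_+)R_+D^{-1}=-\frac p\kappa\begin{pmatrix}1&e^{-\kappa x}\\-e^{\kappa x}&-1\end{pmatrix}.$$
Exchanging the two coordinates has the same effect on this matrix as $\kappa\mapsto-\kappa$. Hence $N_{11}(\kappa)=N_{22}(-\kappa)$ and $N_{21}(\kappa)=N_{12}(-\kappa)$. These identities say $a_-=a_+$ and $M_{21}=\gamma e^{\kappa^2}/\kappa^2$. ∎

The action can be read off from $a_-$.

**Proposition 3.2.** The integrals $I_2=\int pq_x\,dx$ and $I_3=\int(\rho^2-p_xq_x)\,dx$ do not depend on $t\in(0,2)$, and
$$\log a_-(\kappa)=-\frac\Lambda\kappa+\frac{I_2}{\kappa^2}-\frac{I_3}{\kappa^3}+O(\kappa^{-4})\qquad(\kappa\to+\infty).\tag{3.2}$$
We have $S(X)=2I_3$ in cases (st) and (fl), and $S(X)=2I_3+\Lambda$ in case (nw). Finally,
$$\int x\rho(t,x)\,dx=(2-t)I_2.\tag{3.3}$$

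*Proof.* Fix $t$. For large real $\kappa$, the contraction principle gives a solution $r=O(1/\kappa)$ of
$$r(x)=\int_{-\infty}^xe^{-\kappa(x-y)}(q+pr^2)(y)\,dy,\qquad\text{so that}\qquad r'=q-\kappa r+pr^2 .$$
The function $q/\kappa-q_x/\kappa^2+(q_{xx}+pq^2)/\kappa^3$ solves this differential equation up to a uniform error $O(\kappa^{-3})$. It therefore differs from $r$ by $O(\kappa^{-4})$.

Now $\psi=\exp(-\int_{-\infty}^xpr)\,(1,e^\theta r)^\top$ solves $\psi'=U\psi$, and $R_-^{-1}\psi\to(1,0)^\top$ at $-\infty$. Hence $a_-(\kappa)=M_{11}=\exp(-\int pr)$. This proves (3.2), and with it the constancy of $I_2$ and $I_3$.

From (2.3),
$$\rho_t=\tfrac12(pq_x-p_xq)_x,\qquad (pq_x)_t=\tfrac12(pq_{xx}-p_xq_x+\rho^2)_x.\tag{3.4}$$
The first identity gives $\frac d{dt}\int x\rho=-I_2$, and $\int x\rho\to0$ as $t\uparrow2$. This proves (3.3). For $J(t)=\int xpq_x\,dx$, the second identity gives $J'=\frac12\int\rho^2dx-I_3$. By Lemma 2.2, $J(2-)=0$. Therefore
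$$\tfrac12\|\rho\|^2+J(0+)=2I_3 .$$
We evaluate $J(0+)$ using Lemma 2.2(4). In case (fl), $J(0+)=0$. In case (st), (2.2) gives
$$J(0+)=\int x\rho f'=-\int_{x\ne0}xf''f'=\tfrac12\|f'\|^2.$$
In case (nw), $J(t)=-\int pq-\int xp_xq\to-\Lambda$. ∎

## 4. Solving the closed equation

In case (st), $K=ze^{\kappa^2}/\kappa^2$ with
$$z=\gamma\Lambda=\Lambda^2e^{-H}>0 .$$
In case (fl), the functions $a_\pm(\kappa/\sqrt2)$ again have the form (3.1), and they satisfy the stationary equation with $z=2\gamma^2$. Throughout this section we make this substitution, and the arguments for (st) then cover (fl).

Since $K$ is even, every zero of $a_+$ or $a_-$ in $\mathbb H$ is a root of $K=1$.

**Lemma 4.1.** Let $\kappa\in\mathbb H$ be a non-real root of $K=1$. In case (st) with $z\le1/e$, we have $\operatorname{Re}\kappa>\kappa_1$. In case (nw), we have $(\operatorname{Re}\kappa)^2>\log(1/|\gamma|)$.

*Proof.* Put $y=\kappa^2$, so that $(\operatorname{Re}\kappa)^2>\operatorname{Re}y$. In case (nw), $\operatorname{Re}y=\log(1/|\gamma|)$, and we are done.

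In case (st), $ye^{-y}=z$. After conjugating if necessary, $\vartheta=\arg y\in(0,\pi)$. Then $\operatorname{Im}y$ is positive and congruent to $\vartheta$ modulo $2\pi$, so $|y|\ge\vartheta/\sin\vartheta>1$. Hence $e^{\operatorname{Re}y}=|y|/z>e$. Thus $\operatorname{Re}y>1$ and $(\operatorname{Re}y)e^{-\operatorname{Re}y}<z$, which forces $\operatorname{Re}y>\kappa_1^2$. ∎

**Lemma 4.2 (upper tail).** Let $\Lambda>0$.

- In case (st), $z\le1/e$, and each of $a_\pm$ has exactly one zero in $\mathbb H$. This zero is simple and equals $\kappa_0$ or $\kappa_1$.
- In case (nw), $\gamma\le1$. Either neither of $a_\pm$ vanishes in $\mathbb H$, or $\gamma<1$ and each has there only the simple zero $\sqrt{\log(1/\gamma)}$.

*Proof.* Let $\mathcal I=(0,\infty)$ in case (st) and $\mathcal I=\mathbb R$ in case (nw). The first integral in (3.1) converges for $\operatorname{Re}\kappa\in\mathcal I$. Since $\gamma q>0$, the function $a_\pm$ increases on $\mathcal I$ from $-\infty$ to $1$, with positive derivative. So it has exactly one zero $\alpha_\pm\in\mathcal I$, and this zero is simple. For non-real $\kappa$ with $\operatorname{Re}\kappa\ge\alpha_\pm$,
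$$|1-a_\pm(\kappa)|<1-a_\pm(\operatorname{Re}\kappa)\le1 .$$
So every non-real zero of $a_\pm$ has real part less than $\alpha_\pm$.

In case (st), $\alpha_\pm$ is a positive root of $K=1$. So $z\le1/e$ and $\alpha_\pm\in\{\kappa_0,\kappa_1\}$. In case (nw), the real zeros of $1-\gamma e^{\kappa^2}$ are exactly $\alpha_-$ and $-\alpha_+$. So $\gamma\le1$ and $\alpha_-=\alpha_+\in\{\pm\sqrt{\log(1/\gamma)}\}$.

In both cases, Lemma 4.1 shows that a non-real zero in $\mathbb H$ would have real part greater than $\alpha_\pm$. So there is none. ∎

**Lemma 4.3 (lower tail).** If $\Lambda<0$, neither of $a_\pm$ vanishes in $\mathbb H$.

*Proof.* For $\Lambda\le0$, the functional $S-\Lambda\mathsf H$ is strongly convex by (F1). So it has exactly one critical point $X(\Lambda)$. Strong monotonicity of its gradient gives
$$\|X(\Lambda)-X(\Lambda')\|\le|\Lambda-\Lambda'|\,\|\nabla\mathsf H(X(\Lambda))\| .$$
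Hence $\gamma$ depends continuously on $\Lambda$. By (F2) and Lemma 2.2(1), so do $a_\pm$, locally uniformly in $\mathbb H$.

For bounded $\Lambda$, every zero in $\mathbb H$ satisfies $K(\kappa)=1$ and, by (3.1), $\operatorname{Re}\kappa\le C|\Lambda|$. The function $K$ tends to $0$ at infinity in vertical strips, and on the imaginary axis it is negative or infinite. So for $\Lambda$ in a compact subset of $(-\infty,0)$, the zeros stay in a compact subset of $\mathbb H$. By the argument principle, their number does not depend on $\Lambda<0$.

Real zeros are impossible, because $a_\pm>1$ on $(0,\infty)$. For small $|\Lambda|$, Lemma 4.1 shows that a non-real zero would have $\operatorname{Re}\kappa>1>C|\Lambda|$. So the number of zeros is $0$. ∎

Let $\kappa_\pm$ be the zero of $a_\pm$ in $\mathbb H$, and set $\kappa_\pm=0$ if there is none. In all cases $\ell(k)=\log(1-K(ik))$ is real and even for $k\neq0$.

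**Proposition 4.4.** For $\kappa\in\mathbb H$,
$$a_\pm(\kappa)=\frac{\kappa-\kappa_\pm}{\kappa+\kappa_\mp}\exp\int_{\mathbb R}\frac{\ell(k)}{\kappa-ik}\,\frac{dk}{2\pi}.\tag{4.1}$$

*Proof.* Put $b_\pm(\kappa)=a_\pm(\kappa)(\kappa+\kappa_\mp)/(\kappa-\kappa_\pm)$. These functions are holomorphic and nonzero on $\overline{\mathbb H}\setminus\{0\}$ and meromorphic at $0$. By the Riemann–Lebesgue lemma they tend to $1$ at infinity in $\overline{\mathbb H}$. Take the logarithms that vanish at infinity. These have at most a logarithmic singularity at $0$.

The rational factors cancel in $b_-(\kappa)b_+(-\kappa)$. Hence
$$\log b_\pm(ik)+\log b_\mp(-ik)=\ell(k)\qquad(k\ne0).$$
Integrate against $\frac{dk}{2\pi(\kappa-ik)}$ over $[-R,R]$ and let $R\to\infty$. By Cauchy's formula on half-discs, the first term gives $\log b_\pm(\kappa)$ and the second gives $0$. ∎

Write $m_j=\int k^j\ell(k)\frac{dk}{2\pi}$, which agrees with Section 1.3 in case (st). Expanding (4.1) as $\kappa\to+\infty$ gives
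$$\log a_-(\kappa)=-\frac{\kappa_-+\kappa_+-m_0}{\kappa}+\frac{\kappa_+^2-\kappa_-^2}{2\kappa^2}-\frac{\frac13(\kappa_-^3+\kappa_+^3)+m_2}{\kappa^3}+O(\kappa^{-4}).\tag{4.2}$$

## 5. The final profile determines the history

**Proposition 5.1.** Two critical points of the same problem coincide if they have the same $\gamma\neq0$ and the same $q(2,\cdot)$.

*Proof.* We use exponential weights and a frequency splitting, a standard device in unique continuation (compare [KPV]).

Let $s=2-t$, $P=p_1-p_2$ and $Q=q_1-q_2$. The two solutions have the same $q_\pm$. So $Q\in C([0,2);L^2)$ as a function of $s$, and $Q(0)=0$. By (2.1), $|P|\le Cs^{1/4}g_s$, so $\|P(s)\|$ is bounded. The equations are
$$P_s=\tfrac12P_{xx}+(p_1+p_2)q_1P+p_2^2Q,$$
$$Q_s=-\tfrac12Q_{xx}-A,\qquad A=q_1^2P+p_2(q_1+q_2)Q .$$
For $s\le1$ we have $q_i\le C$, $\|p_i\|_\infty\le Cs^{-1/2}$ and $\|p_i^2\|\le Cs^{-3/4}$.

For $\lambda>0$ and $s_0\le1$, put $[P]=\sup_{0<s\le s_0}e^{-\lambda s}\|P(s)\|$, and define $[Q]$ likewise. The constants below do not depend on $\lambda$ or $s_0$.

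In Duhamel's formula for $P$, the terms $\gamma g_s$ cancel. The $L^1\to L^2$ bound for the heat semigroup then gives
$$\|P(s)\|\le C\int_0^sr^{-1/2}\|P(r)\|\,dr+C\int_0^s(s-r)^{-1/4}r^{-3/4}\|Q(r)\|\,dr .$$
So $[P]\le C\sqrt{s_0}\,[P]+C[Q]$. For small $s_0$ this yields $[P]\le C[Q]$.

In Fourier variables, $\hat Q_s=\frac12k^2\hat Q-\hat A$. Integrate this from $0$ when $k^2/2\le\lambda$, and from $s_0$ when $k^2/2>\lambda$. Plancherel's theorem gives
$$[Q]\le e^{-\lambda s_0}\|Q(s_0)\|+\int_0^{s_0}e^{-\lambda r}\|A(r)\|\,dr\le e^{-\lambda s_0}\|Q(s_0)\|+C\sqrt{s_0}\,[Q].$$
For small $s_0$ it follows that $\|Q(s)\|\le2e^{-\lambda(s_0-s)}\|Q(s_0)\|$. Letting $\lambda\to\infty$ gives $Q=0$ on $[0,s_0]$, and hence $P=0$ there.

The same argument, now with bounded coefficients, can be restarted at any $s\in(0,2)$ where $P=Q=0$. So $P=Q=0$ for all $s<2$. The two controls $\rho=pq$ therefore agree, and the initial profiles agree by continuity. ∎

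## 6. Proofs of Theorems 1 and 2

Put $\tau=-\log z$, and let a dot denote $d/d\tau$.

**Lemma 6.1.** On each branch, $H$ is a strictly monotone function of $z$, with nonzero derivative in the interior. Its range is $(-\infty,0)$ on $(-)$, is $(0,H_c]$ on $(00)$, and is $(H_c,\infty)$ on the other three branches. On each branch $dS/dH=\Lambda$. Moreover $\Phi_{\rm asym}<\Phi_{\rm sym}$ on $(H_c,\infty)$.

*Proof.* Rescaling $k$ gives
$$n(z):=\frac{m_0(z)}{\sqrt z}=\int\log\Big(1+\frac{e^{-zk^2}}{k^2}\Big)\frac{dk}{2\pi},\qquad
0<\dot n=\int\frac{zk^2e^{-zk^2}}{k^2+e^{-zk^2}}\frac{dk}{2\pi}\le\sqrt{\frac z{4\pi}} .$$
So $n$ decreases from $1$ to $0$ as $z$ runs over $(0,\infty)$, and $\dot n<\frac14$ for $z\le1/e$. Put $y_j=\kappa_j^2$, so that $\kappa_j=\sqrt z\,e^{y_j/2}$. By (1.1),
$$e^{H/2}=n\ \text{ on }(-),\qquad e^{H/2}=e^{y_i/2}+e^{y_j/2}-n\ \text{ on }(ij).\tag{6.1}$$
This settles $(-)$. It also settles $(00)$, because $y_0$ increases with $z$. On $(11)$ we have $\dot y_1=y_1/(y_1-1)>1$, so $\dot H>0$.

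For $(01)$ and $(10)$, put $\sigma=(y_1-y_0)/2$. Since $y_1/y_0=e^{2\sigma}$,
$$y_0=\sigma\coth\sigma-\sigma,\qquad y_1=\sigma\coth\sigma+\sigma,\qquad\tau=\sigma\coth\sigma+\log\frac{\sinh\sigma}\sigma.\tag{6.2}$$
Now
$$(\sigma\coth\sigma)'=\coth\sigma-\frac{\sigma}{\sinh^2\sigma}\ \ge\ \coth\sigma-\frac1\sigma=\Big(\log\frac{\sinh\sigma}\sigma\Big)'>0 .$$
Hence $\dot y_0+\dot y_1\ge1$. Since $\dot y_1>0$ and $y_1>y_0$,
$$\frac d{d\tau}e^{H/2}\ge\tfrac12e^{y_0/2}(\dot y_0+\dot y_1)-\dot n>\tfrac14 .$$
The ranges follow from (6.1).

Next, $\Lambda\dot H=2\dot\Lambda+\Lambda$. Differentiating $\tau=\kappa_j^2-2\log\kappa_j$ gives $2\dot\kappa_j+\kappa_j=2\kappa_j^2\dot\kappa_j$. Integrating the identity $k\,\partial_k\ell=(2k^2+2)\dot\ell$ gives $-2\dot m_0-m_0=2\dot m_2$. Adding these yields $\Lambda\dot H=\dot S$.

By (6.1), at equal $z$ the height on $(11)$ exceeds the height on $(01)$. Both heights decrease with $z$. So at equal $H$, the branch $(11)$ has the larger $z$, and hence the larger $\Lambda=\sqrt z\,e^{H/2}$. Thus $\Phi_{\rm sym}'>\Phi_{\rm asym}'$ on $(H_c,\infty)$. The two functions have the same limit at $H_c$, so $\Phi_{\rm sym}>\Phi_{\rm asym}$. ∎

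As $z\to0$, the quantities $\kappa_0,m_0,m_2$ tend to $0$, and $H=\kappa_1^2+O(1)$ on $(11)$ and $(01)$. Therefore
$$\Phi_{\rm sym}(H)\sim\tfrac43H^{3/2},\qquad\Phi_{\rm asym}(H)\sim\tfrac23H^{3/2}\qquad(H\to\infty).\tag{6.3}$$

### Proof of Theorem 1(a)

By Lemmas 4.2 and 4.3, the data $(z,\kappa_-,\kappa_+)$ of any nonzero critical point lie on one of the five branches. Comparing (4.2) with Proposition 3.2 shows that its multiplier, height and action are given by (1.1), and that
$$2I_2=\kappa_+^2-\kappa_-^2.\tag{6.4}$$
By Lemma 6.1, the branch and the height determine $z$, $\kappa_\pm$ and $\gamma$. They then determine $a_\pm$ by (4.1), and $q(2,\cdot)$ by uniqueness of Laplace transforms. By Proposition 5.1, each branch carries at most one critical point of each height. No branch reaches height $0$, so $X=0$ is the only critical point there. With Lemma 2.1, this proves the claim for $H\le H_c$.

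Let $H>H_c$. Reflection exchanges $\kappa_-$ and $\kappa_+$, so the even critical point of Lemma 2.1 lies on $(11)$. It remains to show that $(01)$ and $(10)$ are realized.

Minimizers are critical, so $\Phi_{\rm st}(H)\in\{\Phi_{\rm sym}(H),\Phi_{\rm asym}(H)\}$. All three functions are continuous, and $\Phi_{\rm sym}\ne\Phi_{\rm asym}$ everywhere on $(H_c,\infty)$. So $\Phi_{\rm st}$ equals the same one of them on this whole interval.

Take $\rho=0$ and $f(x)=b\min\{x_+,2b\}$. Then $S=b^3$. Since $g_2(x)e^{bx}=e^{b^2}g_2(x-2b)$, we have $\mathsf H=b^2+O(1)$ as $b\to\infty$. By (6.3), this rules out $\Phi_{\rm st}=\Phi_{\rm sym}$. Hence for every $H>H_c$, a minimizer lies on $(01)$ or $(10)$, and its mirror image lies on the other. We call the one on $(01)$ $X_H^+$. ∎

### Proof of Theorem 1(b) and (c)

Lemma 6.1 gives analyticity away from $0$ and $H_c$. It also shows that both one-sided derivatives at $H_c$ equal $\Lambda_c$.

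Near $X=0$, the analytic implicit function theorem gives an analytic curve of solutions of $X=\Lambda\nabla\mathsf H(X)$, with height $\Lambda\|\nabla\mathsf H(0)\|^2+O(\Lambda^2)$. By (a) these are the minimizers. So $\Phi_{\rm st}$ is analytic at $0$.

For $H>0$ we have $\Phi_{\rm st}'=\Lambda=e^{(H-\tau)/2}$. Hence, off $H_c$,
$$\Phi_{\rm st}''=\tfrac12\Lambda\Big(1-\frac{d\tau}{dH}\Big).$$
On $(00)$, $\dot y_0=y_0/(y_0-1)\to-\infty$ as $z\uparrow1/e$. So $d\tau/dH\to0$ as $H\uparrow H_c$.

On $(01)$, (6.2) gives the expansions
$$\tau=1+\tfrac12\sigma^2+O(\sigma^4),\qquad e^{y_0/2}+e^{y_1/2}=2\sqrt e\,\big(1+\tfrac7{24}\sigma^2+O(\sigma^4)\big),$$
both analytic in $\sigma^2$. At $z=1/e$ we have $\dot n=\sqrt e\,\nu$ and $e^{H/2}=\sqrt e\,\Lambda_c$. So (6.1) gives $\frac12\Lambda_c\dot H\to\frac76-\nu>0$. That is, $d\tau/dH\to c_*>0$ as $H\downarrow H_c$. This proves (b).

By (2.2), (3.3) and (6.4),
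$$\log\frac{q_+}{q_-}=\int f'=\int x\rho(0,x)\,dx=\kappa_+^2-\kappa_-^2 .$$
So $\Delta=2\sigma$, and $\Delta^2\sim8(\tau-1)\sim8c_*(H-H_c)$. This proves (c). ∎

### Proof of Theorem 1(d)

The shear $\rho(t,x)\mapsto\rho(t,x-\xi t/2)$ preserves $S$. By the bridge formula for $G$, it turns the constraint into $\mathsf H_\xi(X)=H$, where
$$\mathsf H_\xi(X)=\mathsf H(X)+\log\int e^{\xi y/2-\xi^2/4}\mu(0,y)\,dy=\mathsf H(X)+\tfrac12\xi\,\bar y(X)+O(\xi^2).$$
The error is uniform on bounded sets. The mean $\bar y(X)=\int y\mu(0,y)\,dy$ is weakly sequentially continuous, as in (F2). At the minimizers for $\xi=0$ it equals $\pm\Delta/\Lambda$.

For the upper bound, take such a minimizer $X$ with $\xi\bar y(X)\ge0$. Since $\langle\nabla\mathsf H(X),X\rangle=\|X\|^2/\Lambda\neq0$, the equation $\mathsf H_\xi((1+\delta)X)=H$ has a solution with $\delta\|X\|^2=-\frac12\Delta|\xi|+O(\xi^2)$. Its action is $\Phi_{\rm st}(H)-\frac12\Delta|\xi|+O(\xi^2)$.

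For the lower bound, let $X_\xi$ minimize $S$ subject to $\mathsf H_\xi=H$. By the upper bound, every weak limit point of $X_\xi$ as $\xi\to0$ is a minimizer for $\xi=0$. Hence $\mathsf H(X_\xi)\ge H-\Delta|\xi|/(2\Lambda)-o(\xi)$. The claim follows from $S(X_\xi)\ge\Phi_{\rm st}(\mathsf H(X_\xi))$ and $\Phi_{\rm st}'(H)=\Lambda>0$. ∎

### Proof of Theorem 2

*Flat data.* Apply (4.2) to $a_-(\kappa/\sqrt2)$, for which $z=2\gamma^2=(\sqrt2\Lambda)^2e^{-2H}$. Since $a_+=a_-$, we have $\kappa_+=\kappa_-$. By Proposition 3.2, the triple $(\sqrt2\Lambda,\,2H,\,2^{3/2}S)$ is given by (1.1) on one of the branches $(-)$, $(00)$, $(11)$. So $2^{3/2}S=\Phi_{\rm sym}(2H)$. The height determines $\gamma$ and $a_\pm$, so Proposition 5.1 gives uniqueness. Lemma 2.1 gives existence.

*Narrow wedge data.* Here $\kappa_+=\kappa_-=\kappa_*$ and $\ell(k)=\log(1-\gamma e^{-k^2})$. Hence
$$m_0=-\frac{{\rm Li}_{3/2}(\gamma)}{\sqrt{4\pi}},\qquad 2m_2=-\frac{{\rm Li}_{5/2}(\gamma)}{\sqrt{4\pi}}.$$
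By (4.2) and Proposition 3.2, the height and action of every nonzero critical point satisfy (1.2). It remains to show that $H$ determines $(\gamma,\kappa_*)$.

If $\kappa_*=0$, then
$$e^H=\int_{\mathbb R}\int_0^1\frac{du}{e^{k^2}-u\gamma}\,\frac{dk}{2\pi}.$$
This increases strictly with $\gamma\le1$, from $0$ to $\zeta(3/2)/\sqrt{4\pi}$, and equals $e^{H_0}$ at $\gamma=0$. If $\kappa_*>0$, then $\gamma=e^{-\kappa_*^2}$ and
$$\frac{d\Lambda}{d\kappa_*}=2-\int\frac{2\kappa_*}{e^{\kappa_*^2+k^2}-1}\frac{dk}{2\pi}\ge2-\int\frac{2\kappa_*}{\kappa_*^2+k^2}\frac{dk}{2\pi}=1 .$$
So $e^H=\Lambda e^{\kappa_*^2}$ increases strictly from $\zeta(3/2)/\sqrt{4\pi}$ to $\infty$. We conclude as in the flat case. ∎

## 7. Proof of Theorem 3

Fix a compact rectangle $D\subset(0,2]\times\mathbb R$ that is symmetric in $x$ and contains $(2,0)$. Write $Z_\varepsilon[\phi]$ for the solution with initial datum $\phi$. We use the following result.

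> **[LT1, Proposition 1.7].** Let $\phi$ be $\delta_0$, or a deterministic continuous function of at most exponential growth. Then $Z_\varepsilon[\phi]$ satisfies an LDP in $C(D)$ with speed $1/\varepsilon$. The rate function is good, and its value at $Z$ is the infimum of $\frac12\|\rho\|^2$ over those $\rho$ for which the solution of $q_t=\frac12q_{xx}+\rho q$, $q(0)=\phi$, equals $Z$ on $D$.

**Lemma 7.1.** In all three cases, $Z_\varepsilon$ satisfies an LDP in $C(D)$ with the good rate function $Z\mapsto\inf\{S(X):q[X]|_D=Z\}$.

*Proof.* Goodness follows from (F2), and only case (st) needs an argument. Let $\mathcal B$ be the space of continuous $f$ with $f(0)=0$ and $f(x)=o(|x|)$ at infinity, normed by $\sup|f(x)|/(1+|x|)$. By Schilder's theorem [DS, §1.3], $\sqrt\varepsilon B$ satisfies an LDP in $\mathcal B$ with the good rate function $E(f)=\frac12\|f'\|^2$. Let $I_f$ be the rate function of $Z_\varepsilon[e^f]$.

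Fix $f$ and put $\phi(x)=e^{(1+\|f\|_{\mathcal B})(1+|x|)}$. For $\delta\le1$, on the event $\|\sqrt\varepsilon B-f\|_{\mathcal B}\le\delta$ we have $|e^{\sqrt\varepsilon B}-e^f|\le\delta\phi$. Linearity and positivity of the equation then give
$$|Z_\varepsilon-Z_\varepsilon[e^f]|\le\delta Z_\varepsilon[\phi].$$
Given $\eta,c>0$, the LDP for $Z_\varepsilon[\phi]$ shows that for all small $\delta$,
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P\big(\delta\sup_DZ_\varepsilon[\phi]\ge\eta\big)\le-c .$$
So, outside an event of rate at least $c$, we may replace $Z_\varepsilon$ on this ball by $Z_\varepsilon[e^f]$, with error less than $\eta$. The latter is independent of $B$. The LDP lower bound follows by multiplying the two lower bounds.

For the upper bound, let $\mathcal F$ be closed and let $c<\inf\{S(X):q[X]|_D\in\mathcal F\}$. Let $\mathcal F^\eta$ be the closed $\eta$-neighborhood of $\mathcal F$. For each $f$ with $E(f)\le c$, goodness lets us choose $\eta$, and then $\delta$ as above, so that
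$$\inf_{\|\tilde f-f\|_{\mathcal B}\le\delta}E(\tilde f)+\inf_{\mathcal F^\eta}I_f\ge c .$$
Cover the compact set $\{E\le c\}$ by finitely many of the corresponding open balls. Each ball, and also the complement of their union, contributes at most $e^{-(c-o(1))/\varepsilon}$ to $\mathbb P(Z_\varepsilon\in\mathcal F)$. ∎

The LDP for $h_\varepsilon(2,0)$ follows by contraction, since $Z_\varepsilon$ and all $q[X]$ are positive. By Lemma 2.1, the conditioning event has probability $e^{-(\Phi(H)+o(1))/\varepsilon}$.

Consider the paths in the conditioning event whose distance from $q[X]|_D$ is at least $\eta$ for every minimizer $X$ of height $H$. They form a closed set. By goodness and the strict monotonicity of $\Phi$, the infimum of the rate over this set exceeds $\Phi(H)$. So the conditional law concentrates at the minimizers, which Theorems 1 and 2 identify.

When there are two minimizers, their histories differ on $D$ for large $D$, by Theorem 1(c). The conditional law is invariant under reflection, so each receives mass $\frac12$. As $D$ was arbitrary, Theorem 3 follows. ∎

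## 8. Proof of Theorem 4

The asymptotics of $\Phi_{\rm st}$ are in (6.3). By reflection it suffices to treat $X_H^+$. As $H\to\infty$ on $(01)$, equations (1.1), (6.1) and (6.4) give
$$\Lambda^2=H+o(1),\qquad2I_2=H+o(1).\tag{8.1}$$

Let $h=h[X_H^+]$ and $u=h_x$. Let $F(t,x)=\int_{-\infty}^x\mu(t,y)\,dy$, and define $\tilde F=F+u/\Lambda$. This transformation is suggested by the time-reversal symmetry used in [SM]. We have $u_t=\frac12u_{xx}+uu_x+\rho_x$, and (3.4) gives $\mu_t=-\frac12\mu_{xx}+(u\mu)_x$. Together with (2.2), these yield
$$\tilde F_t=\tfrac12\tilde F_{xx}+u\tilde F_x,\qquad\tilde F(0,x)=1_{x>0}.$$

By Lemma 2.2, $u$ and $\tilde F$ are bounded for $t$ away from $2$, and the initial value is attained continuously off $x=0$. Itô's formula gives $\tilde F(t,x)=\mathbb P(\Xi_t>0)$, where
$$d\Xi_r=u(t-r,\Xi_r)\,dr+d\beta_r,\qquad\Xi_0=x,$$
and $\beta$ is a Brownian motion. Solutions of this equation preserve order, and the drift is bounded. So $\tilde\mu=\tilde F_x$ is a probability density whose second moment tends to $0$ as $t\downarrow0$. It satisfies $\tilde\mu_t=\frac12\tilde\mu_{xx}+(u\tilde\mu)_x$.

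Since $\int uu_x=0$, we have $\int u\tilde\mu=\int u\mu=I_2/\Lambda$. So the means of $\mu$ and $\tilde\mu$ are
$$\bar x(t)=(2-t)I_2/\Lambda,\qquad\tilde x(t)=-tI_2/\Lambda .$$
From $u=\Lambda(\tilde F-F)$ and $\int F\mu=\frac12$ we also obtain
$$\omega:=\int(1-\tilde F)\mu=\int F\tilde\mu=\frac12-\frac{I_2}{\Lambda^2}.$$
By (8.1), $\Lambda^2\omega\to0$.

Let $v(t)$ and $\tilde v(t)$ be the variances of $\mu$ and $\tilde\mu$. Two nondecreasing functions have nonnegative covariance. With the Cauchy–Schwarz inequality, this gives
$$\tilde v'=1-2\Lambda\operatorname{Cov}_{\tilde\mu}(x,\tilde F)+2\Lambda\operatorname{Cov}_{\tilde\mu}(x,F)\le1+2\Lambda\sqrt{\omega\tilde v},$$
$$-v'=1-2\Lambda\operatorname{Cov}_\mu(x,F)+2\Lambda\operatorname{Cov}_\mu(x,\tilde F-1)\le1+2\Lambda\sqrt{\omega v}.$$
Since $\tilde v(0+)=v(2-)=0$ and $\Lambda^2\omega\to0$, both variances are bounded, uniformly in $t$ and in large $H$.

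Finally, $\big|\int_{-\infty}^xF-(x-\bar x)_+\big|\le\sqrt v$, and likewise for $\tilde F$. Integrating $u=\Lambda(\tilde F-F)$ gives, uniformly in $(t,x)$,
$$h(t,x)=\log q_-+\Lambda\big[(x-\tilde x(t))_+-(x-\bar x(t))_+\big]+O(\Lambda).$$
This extends to $t=0$ and $t=2$ by continuity. Since $h(0,0)=0$, we get $\log q_-=O(\Lambda)$. By (8.1),
$$H^{-1}h(t,\sqrt H\,x)=(x+\tfrac t2)_+-(x+\tfrac t2-1)_++O(H^{-1/2}),$$
which is the claim. ∎
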